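\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nf}{\mathcal{N}}
\newcommand{\ew}{\lambda}
\newcommand{\hn}{\hat\nu}
\newcommand{\ri}{\mathsf{I}}
\newcommand{\rc}{\mathsf{C}}
\newcommand{\rt}{\mathsf{T}}

\begin{document}
\title[Flow functions for solvable groups]
{Flow functions for metabelian and solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumslag's finitely presented metabelian group, whose derived subgroup is
free abelian of infinite rank, is autostackable. This settles the case left
open by Hermiller and Mart\'inez-P\'erez, who obtained the same conclusion
for its torsion analogs. More generally, every finitely generated metabelian
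group embeds in an autostackable metabelian group, and every finitely
generated solvable linear group embeds in an autostackable solvable linear
group. Thus the finite presentations in the embedding theorems of Baumslag,
Remeslennikov, and Thomson can be replaced by convergent prefix-rewriting
systems that are bounded and governed by finite state automata.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite presentations are plentiful among metabelian groups:
Baumslag~\cite{baumslag73} and Remeslennikov~\cite{rem} showed that every
finitely generated metabelian group is a subgroup of a finitely presented
one, and Thomson~\cite{thomson} proved the corresponding theorem for solvable
linear groups. Finite convergent rewriting systems are much more scarce.
Groves and Smith~\cite{grovessmith} showed that a metabelian group has one
only if it is constructible, and hence of finite rank, so that even
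$\Z\wr\Z$ embeds in no metabelian group with such a system. In this paper we
show that this obstruction disappears entirely when a finite state automaton
is allowed to decide which rewriting rule to apply.

The relevant notion was introduced by Brittenham, Hermiller, and
Holt~\cite{bhh}. Let $G$ be a group with a finite inverse-closed generating
set $X$. A prefix-closed set of normal forms over $X$ determines a maximal
tree in the Cayley graph. We write $(g,b)$ for the directed edge from $g$ to
$gb$.

\begin{definition}\label{def:as}
The group $G$ is {\em autostackable} if, for some such $X$ and normal form
set, there is a function $\phi:G\times X\to X^*$ with finite image such that:
\begin{enumerate}
\item The word $\phi(g,b)$ represents $b$, and is the letter $b$ if $(g,b)$
lies in the tree.
\item There is no infinite sequence of edges $(g_i,b_i)$ outside the tree in
which each $(g_{i+1},b_{i+1})$ lies on the path from $g_i$ labeled
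$\phi(g_i,b_i)$.
\item For each $b\in X$ and $w\in X^*$, the normal forms of the elements $g$
with $\phi(g,b)=w$ form a regular language.
\end{enumerate}
\end{definition}

Properties (1) and (2) say that $\phi$ defines a bounded {\em flow function},
which pushes every edge into the tree. Autostackable groups are finitely
presented and have solvable word problem, and they are exactly the groups
with a synchronously regular bounded convergent prefix-rewriting
system~\cite{bhh}. They include all closed 3-manifold groups~\cite{bhs}. If
``regular'' is weakened to ``decidable'' in (3), the group is called
{\em algorithmically stackable}.

The closest earlier work on solvable groups is that of Hermiller and
Mart\'inez-P\'erez~\cite{hmp}. They consider Baumslag's
group~\cite{baumslag72}
\[
G_\infty=\langle a,s,t \mid a^s=a^ta,\ [a^t,a]=1,\ [s,t]=1\rangle
\]
and its quotients $G_p$ by the relation $a^p=1$. They
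prove~\cite[Theorem~6.1]{hmp} that the groups $G_p$ are autostackable and
that $G_\infty$ is algorithmically stackable, which leaves open whether
$G_\infty$ is autostackable. The two cases differ in a basic way. The group
$G_\infty$ is an ascending HNN extension of $\Z\wr\Z$, and membership in the
associated subgroup amounts to the vanishing of an alternating sum of
coefficients. A finite state automaton can test this modulo $p$, but not over
$\Z$.

Section~\ref{sec:bkgd} contains notation and the closure properties that we
use. In Section~\ref{sec:nav} we define {\em navigable} modules over a free
abelian group $Q$. Such a module $V$ carries a flow function for the affine
action of $V\rtimes Q$ on $V$, together with a finite state winning strategy
in a game whose object is to reach $0$. The flow function makes $V\rtimes Q$
autostackable. The strategy tells us how to move a generator of a second copy
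of $V$ past an arbitrary element of the first.

In Section~\ref{sec:loc} we show that this pair of structures reproduces
itself. Let
\[
B:=\Z[x,x^{-1},y^{-1}],\qquad\text{where } y:=1+x.
\]

\smallskip

\noindent{\bf Theorem~\ref{thm:step}.}
{\em If $V$ is a navigable $\Z Q$-module, then $V\otimes B$ is a navigable
module for $Q\times\langle x,y\rangle$.}

\smallskip

Since $G_\infty\cong B\rtimes\langle x,y\rangle$, one application of this
theorem gives the following.

\smallskip

\noindent{\bf Corollary~\ref{cor:baumslag}.}
{\em Baumslag's metabelian group $G_\infty$ is autostackable.}

\smallskip

The theorem can also be iterated, since $V$ is not required to be finitely
generated as a group. In Section~\ref{sec:embed} we use this to obtain the
embedding theorems.

\smallskip

\noindent{\bf Theorem~\ref{thm:metab}.}
{\em Every finitely generated metabelian group embeds in an autostackable
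metabelian group.}

\smallskip

\noindent{\bf Theorem~\ref{thm:linear}.}
{\em Every finitely generated solvable linear group embeds in an
autostackable solvable group that is linear in the same characteristic.}

\smallskip

We do not decide whether every finitely presented metabelian group is itself
autostackable.

Several ingredients are borrowed. Identities in $\Z Q$ are used to derive
commutation relations by Baumslag~\cite{baumslag72} and, systematically, by
Bieri and Strebel~\cite{bieristrebel}; the moves of our game are built from
the same identities. Flowing an edge past the last letter of a normal form is
a device used by Brittenham, Hermiller, and Johnson~\cite{bhj}. The first
part of our normal form is the familiar one for lamplighter groups (see
Bodart~\cite{bodart}), and the inversion of monic polynomials in
Section~\ref{sec:embed} follows the approach of~\cite{baumslag73}.

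\section{Notation and background}\label{sec:bkgd}

\subsection{Languages and closure properties}

We denote the empty word by $\ew$, and use the standard closure properties of
regular languages~\cite{hu} without comment. In~\cite{bhh}, property (3) of
Definition~\ref{def:as} is expressed by requiring the graph of $\phi$ to be
synchronously regular. This graph is a finite union of sets
$L\times\{b\}\times\{w\}$, so the two formulations agree;
see~\cite[Lemma~2.3]{bhh}.

Finite groups and finitely generated abelian groups have finite convergent
rewriting systems, and so are autostackable~\cite[Corollary~5.4]{bhh}. We
also use the following result, which covers direct products in particular.

\begin{theorem}[{\cite[Theorem~3.3]{bhj}}]\label{thm:ext}
If $K$ is a normal subgroup of $G$, and both $K$ and $G/K$ are autostackable,
then $G$ is autostackable.
\end{theorem}

\subsection{Affine actions and trees}

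All tensor products are over $\Z$. Let $Q$ be a finitely generated free
abelian group, written multiplicatively, and let $V$ be a $\Z Q$-module. For
$a\in V$ we write $[a]$ for the corresponding element of $V\rtimes Q$, with
the conventions
\[
[a][a']=[a+a']\qquad\text{and}\qquad q^{-1}[a]q=[qa].
\]
This group acts on $V$ on the right by $c\cdot[a]:=c+a$ and $c\cdot q:=qc$.
The stabilizer of $0$ is $Q$.

Let $Y$ consist of a basis of $Q$ and the inverses of its elements. Let
$S=-S$ be a finite subset of $V\setminus\{0\}$, and set $X:=[S]\cup Y$. The
{\em Schreier graph} has vertex set $V$ and a directed edge $(c,b)$ from $c$
to $c\cdot b$ for each $c\in V$ and $b\in X$.

A {\em regular tree} for $V$ is a prefix-closed regular language
$\nf\subseteq X^*$ such that $w\mapsto 0\cdot w$ is a bijection from $\nf$ to
$V$. We write $\nu$ for the inverse bijection. Then $\nu(0)=\ew$, and every
other word of $\nf$ begins with a letter of $[S]$. A function on $V$ is
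{\em regular} if it takes finitely many values and $\nu$ maps each of its
fibers to a regular language.

An edge $(c,b)$ is a {\em tree edge} if $\nu(c)b=\nu(c\cdot b)$ or
$\nu(c)=\nu(c\cdot b)b^{-1}$. It is {\em terminal} if it is a tree edge or
one of the loops $(0,b)$ with $b\in Y$. For each $b$, whether $(c,b)$ is
terminal is a regular function of $c$.

\section{Navigable modules}\label{sec:nav}

We begin with the game. Its positions are the elements of $V$, and it ends at
$0$. At a position $c\ne0$ the player chooses a move of one of two kinds.
\begin{itemize}
\item A {\em translation} by an element $a\in S$. The only successor of $c$
is $c+a$.
\item An {\em expansion}, given by a formal sum
$\epsilon_1q_1+\cdots+\epsilon_nq_n$, with $\epsilon_t=\pm1$ and $q_t\in Q$,
that acts as the identity on $V$. The successors of $c$ are
$q_1^{-1}c,\dots,q_n^{-1}c$.
\end{itemize}
An opponent then chooses the successor from which play continues.

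\begin{definition}\label{def:nav}
The module $V$ is {\em navigable} if, for some $S$, it has a regular tree
together with the following.
\begin{itemize}
\item[(F)] A function $\phi:V\times X\to X^*$, regular in the first variable,
such that $\phi(c,b)$ represents $b$ in $V\rtimes Q$ and equals $b$ if $(c,b)$
is terminal. There must be no infinite sequence of nonterminal edges
$(c_i,b_i)$ in which each $(c_{i+1},b_{i+1})$ lies on the path from $c_i$
labeled $\phi(c_i,b_i)$.
\item[(S)] A regular function $\sigma$ assigning a move to each nonzero
element of $V$, such that every play in which the player follows $\sigma$ is
finite.
\end{itemize}
We call $\phi$ the {\em flow} and $\sigma$ the {\em strategy}.
\end{definition}

\begin{proposition}\label{prop:as}
If $V$ is navigable, then $V\rtimes Q$ is autostackable.
\end{proposition}

\begin{proof}
Let $\nf_Q$ be the set of words $q_1^{n_1}\cdots q_r^{n_r}$ in the chosen
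basis of $Q$. Every $g\in V\rtimes Q$ is the product of a unique element of
$Q$ and the word $\nu(0\cdot g)$. Hence $\nf_Q\nf$ is a regular prefix-closed
set of normal forms. The second factor of a normal form, if nonempty, begins
at its first letter in $[S]$.

Suppose that $g\in Q$ and $b\in Y$, and that $(g,b)$ is not in the tree. We
assign to this edge the word $l^{-1}bl$, where $l$ is the last letter of the
normal form of $g$. The first and third edges of the resulting path are in
the tree. The second is again an edge of the Cayley graph of $Q$, and its
initial vertex has a shorter normal form.

Any other edge $(g,b)$ is in the tree exactly when $(0\cdot g,b)$ is a tree
edge of the Schreier graph, and we assign to it the word $\phi(0\cdot g,b)$.
A sequence as in Definition~\ref{def:as}(2) projects to a sequence as in (F)
until it enters the Cayley graph of $Q$, and so it is finite. Property (3)
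follows from the regularity of $\phi$.
\end{proof}

The next lemma starts the induction.

\begin{lemma}\label{lem:base}
Let $m\ge1$ and let $M$ be a finitely generated $\Z[1/m]$-module. Let $Q$ be
trivial if $m=1$, and otherwise let $Q=\langle u\rangle$ be infinite cyclic,
with $u$ acting as multiplication by $m$. Then $M$ is navigable.
\end{lemma}

\begin{proof}
Write $M=\Z[1/m]^r\oplus F$, where $F$ is finite of order prime to $m$. Let
$L:=\Z^r\oplus F$ and $S:=\{\pm e_1,\dots,\pm e_r\}\cup(F\setminus\{0\})$,
where the $e_i$ are the standard basis vectors. For $c=f+\sum n_ie_i\in L$ set
$\nu(c):=[f][e_1]^{n_1}\cdots[e_r]^{n_r}$, omitting $[f]$ if $f=0$. For
$c\notin L$ set $\nu(c):=\nu(m^jc)u^{-j}$, where $j$ is least with
$m^jc\in L$. The elements $m^jc$ that occur are those of $L\setminus mL$.
Since an automaton can compute the $n_i$ modulo $m$, this is a regular tree.

Consider a nonterminal edge with initial vertex $c\in L$. Then $c\neq0$; let
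$[b]$ be the last letter of $\nu(c)$. For $a\in S$, define
$\phi(c,[a]):=[-b][a][b]$ if $b=\pm e_i$. The outer edges of this path are
tree edges, and the middle one starts at a vertex of $L$ with a shorter
normal form. If $b\in F$, then $a\in F$ and $a+b\ne0$, and the word
$\phi(c,[a]):=[-b][a+b]$ labels a path in the tree. Next define
\[
\phi(c,u):=[-b]\,u\,[b]^m,\qquad
\phi(c,u^{-1}):=[-b']^m\,u^{-1}\,[b'],
\]
where $b':=b$ if $b=\pm e_i$ and $b':=m^{-1}b$ if $b\in F$. The second
formula is needed only for $c\in mL$. Each of these two paths consists of
$[S]$-edges within $L$ and one edge with the original label, which starts at
a vertex of $L$ with a shorter normal form.

If $c\notin L$, the edges $(c,u^{\pm1})$ are tree edges, and we define
$\phi(c,[a]):=u[a]^mu^{-1}$. The outer edges are tree edges, and the others
are $[S]$-edges with a smaller value of $j$. This proves (F).

For (S), at $c\notin L$ use the expansion $u^{-1}+\cdots+u^{-1}$ with $m$
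terms, whose only successor is $mc$. At $c\in L\setminus\{0\}$ translate by
$-b$, where $[b]$ is the last letter of $\nu(c)$.
\end{proof}

\section{Adjoining a variable}\label{sec:loc}

This section is occupied by the proof of the following theorem. We regard
$\langle x,y\rangle\cong\Z^2$ as a group of units of $B$.

\begin{theorem}\label{thm:step}
If $V$ is a navigable $\Z Q$-module, then $V\otimes B$ is a navigable module
for $Q\times\langle x,y\rangle$.
\end{theorem}

Fix $S$, $X$, $\nf$, $\nu$, $\phi$, and $\sigma$ for $V$. The module
$A:=V\otimes B$ is obtained from the module $V[x]$ of polynomials by
inverting $x$ and $y$. Both are monic, and so $V[x]\subseteq A$. For $A$ we
use the alphabet
\[
[S]\ \cup\ [y^{-1}S]\ \cup\ [x^{-1}S]\ \cup\ Y\ \cup\ \{x^{\pm1},y^{\pm1}\}.
\]

\subsection{The tree}

For $j\ge0$ let $P_j:=y^{-j}V[x]$, and let $P_\infty$ be the union of this
increasing sequence. We have decompositions of $\Z Q$-modules
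\[
P_0=xP_0\oplus V,\qquad P_1=P_0\oplus y^{-1}V,\qquad
x^{-1}P_j=P_j\oplus x^{-1}V\quad(0\le j\le\infty),
\]
the last because $y\equiv1$ modulo $x$. Define
\[
(K_1,p_1):=(xP_0,1),\quad (K_2,p_2):=(P_0,y^{-1}),\quad
(K_3,p_3):=(P_\infty,x^{-1}),
\]
and $L_i:=K_i\oplus p_iV$. If $c=k+p_iv$ with $k\in K_i$ and $v\in V$, we
call $v$ the {\em coefficient} of $c$ in $L_i$. The set $A\setminus\{0\}$ is
the disjoint union of six $Q$-invariant {\em regions}:
\begin{align*}
R_1&:=P_0\setminus xP_0, & R_2&:=P_1\setminus P_0, &
R_3&:=x^{-1}P_\infty\setminus P_\infty,\\
R_1'&:=xP_0\setminus\{0\}, & R_2'&:=P_\infty\setminus P_1, &
R_3'&:=A\setminus x^{-1}P_\infty.
\end{align*}
Thus $R_i=L_i\setminus K_i$.

For $w\in X^*$, let $w^{(i)}$ be the word obtained by replacing each letter
$[a]$ by $[p_ia]$. This substitution induces a homomorphism of groups
$V\rtimes Q\to A\rtimes Q$. If $q_v$ denotes the image of $\nu(v)$ in $Q$,
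then $c\cdot\nu(v)^{(i)}=q_vc+p_iv$ for all $c\in A$. Define $\hn(0):=\ew$
and
\begin{align}
\hn(k+p_iv)&:=\hn(q_v^{-1}k)\,\nu(v)^{(i)}
 &&\text{for } k\in K_i,\ v\ne0,\label{eq:n1}\\
\hn(c)&:=\hn(z_i^{-1}c)\,z_i &&\text{for } c\in R_i',\label{eq:n2}
\end{align}
where $z_1:=x$, $z_2:=y^{-1}$, and $z_3:=x^{-1}$. This recursion first clears
the powers of $x$ from the denominator, then those of $y$, and then lowers
the degree, so it terminates. We have $0\cdot\hn(c)=c$. Writing
$\nf_+:=\nf\setminus\{\ew\}$, the image of $\hn$ is
\[
\bigl(\{\ew\}\cup\nf_+(x\nf)^*\bigr)\,
\bigl(\{\ew\}\cup\nf_+^{(2)}(y^{-1})^*\bigr)\,
\bigl(\{\ew\}\cup\nf_+^{(3)}(x^{-1})^*\bigr).
\]
This language is prefix-closed and regular, and so it is a regular tree for
$A$.

The factors in this expression can be located by an automaton, because each
word of $\nf_+^{(i)}$ begins with a letter of $[p_iS]$, and these three sets
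of letters are disjoint. It follows that the region containing $c$ is a
regular function of $c$, and that on $L_i$ so is any regular function of the
coefficient.

\subsection{The flow}

We define the word $\hat\phi(c,b)$ for each nonterminal edge $(c,b)$ using
three general rules. In each of them $c=k+p_iv\in L_i$.

\smallskip

\noindent{\em Rule $\ri$ (inherit).} Suppose that $b=d^{(i)}$ with $d\in X$,
and that $v\ne0$ if $d\in Y$. Use the word $\phi(v,d)^{(i)}$. Note that if
$(v,d)$ is a tree edge for $V$, then $(c,b)$ is a tree edge for $A$,
by~\eqref{eq:n1}.

\smallskip

\noindent{\em Rule $\rc$ (commute).} Suppose that $v\ne0$ and $b=[e]$ with
$e\in K_i$. If $\sigma(v)$ is translation by $a$, use the word
$[p_ia][e][-p_ia]$. If $\sigma(v)$ is the expansion $\sum\epsilon_tq_t$, use
the word $\prod_t w_t^{-1}[\epsilon_te]w_t$, where $w_t\in Y^*$ is a fixed
word for $q_t$. This word represents $[e]$, since $\sum\epsilon_tq_t$ acts as
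the identity on $A$ as well.

\smallskip

\noindent{\em Rule $\rt(\omega_a)$ (transport).} Suppose that $v\neq0$ and
$b\in\{x^{\pm1},y^{\pm1}\}$, and that for each $a\in S$ we are given a word
$\omega_a$ representing $[bp_ia]$. Let $l$ be the last letter of $\hn(c)$. If
$l\in Y$, use the word $l^{-1}bl$. If $l=[p_ia]$, use the word
$l^{-1}b\,\omega_a$.

\smallskip

For $b\in Y$ we apply Rule $\ri$ when $c\in R_i$, and we use the word
$z_i^{-1}bz_i$ when $c\in R_i'$. The other labels are covered by the two
tables below. In them $a\in S$, and
\[
\pi_a:=[a]\,x^{-1}[a]\,x,
\]
which represents $[ya]$. The index $i$ is determined by the column for Rule
$\ri$, and by the row for Rules $\rc$ and $\rt$.

\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & [a] & [y^{-1}a] & [x^{-1}a]\\ \hline
P_0 & \ri & \ri & \ri\\
R_2 & \rc & \ri & \ri\\
R_2' & y\,\pi_a\,y^{-1} & y[a]y^{-1} & \ri\\
R_3 & \rc & \rc & \ri\\
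R_3' & x\,y^{-1}[a]\,y\,[-a]\,x^{-1} & y[a]y^{-1} & x[a]x^{-1}
\end{array}
\]

{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & x & x^{-1} & y & y^{-1}\\ \hline
R_1 & \text{tree} & \rt([x^{-1}a]) & \rt(\pi_a) & \rt([y^{-1}a])\\
R_1' & \text{tree} & \text{tree} & x^{-1}yx & x^{-1}y^{-1}x\\
R_2 & \rt([a][-y^{-1}a]) & yx^{-1}y^{-1} & \rt([a]) & \text{tree}\\
R_2' & yxy^{-1} & yx^{-1}y^{-1} & \text{tree} & \text{tree}\\
R_3 & \rt([a]) & \text{tree} & \rt([x^{-1}a][a]) &
 \rt([x^{-1}a][-y^{-1}a])\\
R_3' & \text{tree} & \text{tree} & xyx^{-1} & xy^{-1}x^{-1}
\end{array}
\]
}

The entries marked ``tree'' are tree edges by~\eqref{eq:n2}. Every word in
the tables represents the required element, because of $y=1+x$ and its
consequences
\[
xy^{-1}=1-y^{-1},\qquad x^{-1}y=x^{-1}+1,\qquad x^{-1}y^{-1}=x^{-1}-y^{-1}.
\]
The word assigned to a nonterminal edge $(c,b)$ depends only on $b$, the
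region of $c$, the last letter of $\hn(c)$, and the values of $\phi$ and
$\sigma$ at a coefficient of $c$. Hence $\hat\phi$ is regular.

To prove termination, call an edge {\em good} if no infinite sequence as in
(F) begins with it. Terminal edges are good, and a nonterminal edge is good
if every edge on the path assigned to it is good. We say that a letter, or a
word, is {\em good on} a subset $U\subseteq A$ if every path with that label
starting in $U$ consists of good edges.

\begin{lemma}\label{lem:inherit}
The letters of $Y$ are good on $A$, and the letters of $[p_iS]$ are good on
$L_i$.
\end{lemma}

\begin{proof}
Let $K$ be a $\Z Q$-submodule of $K_i$ on which the letters of $Y$ are good.
A path labeled by a word $w^{(i)}$ that starts in $K\oplus p_iV$ stays there,
and taking coefficients maps it to a path labeled $w$ in the Schreier graph
of $V$. An edge lying over a terminal edge is either a tree edge or a
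$Y$-edge starting in $K$, and so is good. All other nonterminal edges of the
path are governed by Rule $\ri$. By Noetherian induction using (F) for $V$,
the letters of $Y\cup[p_iS]$ are good on $K\oplus p_iV$.

If $c\in R_i'$ and $b\in Y$, then the outer edges of the path from $c$
labeled $z_i^{-1}bz_i$ are tree edges, since $R_i'$ is $Q$-invariant. Hence
$(c,b)$ is good whenever $(z_i^{-1}c,b)$ is.

Let $D_n\subseteq P_0$ be the module of polynomials of degree less than $n$,
so that $D_0=0$ and $D_{n+1}=xD_n\oplus V$. The two observations above show
that the letters of $Y$ are good on $D_1,D_2,\dots$ in turn, and so on $P_0$;
then on $P_1,P_2,\dots$, and so on $P_\infty$; and then on
$x^{-1}P_\infty,x^{-2}P_\infty,\dots$. The first observation with $K=K_i$
completes the proof.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $K$ be a $\Z Q$-submodule of $K_i$, and let $U:=K\oplus p_iV$.
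\begin{itemize}
\item[(a)] Suppose that $e\in K$, and that the letters $[\pm e]$ follow Rule
$\rc$ on $R_i$. If they are good on $K$, then they are good on $U$.
\item[(b)] Suppose that $b$ follows Rule $\rt(\omega_a)$ on $R_i$. If $b$ is
good on $K$ and each $\omega_a$ is good on $bU$, then $b$ is good on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c\in U$ have coefficient $v\ne0$.

(a) We use Noetherian induction on $v$ with respect to the successor relation
of the strategy $\sigma$. On the path assigned to $(c,[\pm e])$, the edges
not labeled $[\pm e]$ are good by Lemma~\ref{lem:inherit}. Since $K$ is a
submodule containing $e$, the path stays in $U$, and the letters $[\pm e]$ do
not change the coefficient. If $\sigma(v)$ is translation by $a$, the edge
labeled $[\pm e]$ therefore starts at a vertex with coefficient $v+a$. If
$\sigma(v)$ is an expansion, such edges start at vertices with coefficients
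$q_t^{-1}v$. In either case these coefficients are successors of $v$.

(b) We use induction on the length of $\nu(v)$. The first edge of the path
assigned to $(c,b)$ is a tree edge. The second is labeled $b$, and starts at
an element of $U$ whose coefficient has a shorter normal form. The remainder
starts in $bU$, and is labeled by a letter of $Y$ or a word $\omega_a$.
\end{proof}

\begin{proposition}\label{prop:flow}
Every edge is good. Hence $\hat\phi$ satisfies {\em (F)}.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:inherit} freely, and refer to the two parts of
Lemma~\ref{lem:rules} as (a) and (b). For $j\ge0$ consider the statement
\begin{itemize}
\item[$(*_j)$] The letters of $[S]\cup\{x\}$ are good on $x^{-1}P_j$, and
$x^{-1}$ is good on $P_j$.
\end{itemize}
Since $P_j\subseteq x^{-1}P_j$, this implies that the words $\pi_a$ are good
on $P_j$. For the first half of $(*_j)$ it suffices to show that the letters
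of $[S]\cup\{x\}$ are good on $P_j$, by (a) and (b) with $i=3$ and $K=P_j$.

\smallskip

\noindent{\em Step 1: Statement $(*_0)$ holds.}
The letters of $[S]$ are good on $P_0=L_1$, and the $x$-edges from $P_0$ are
terminal. This gives the first half. The $x^{-1}$-edges from $xP_0$ are
terminal, and the letters $[x^{-1}a]$ are good on $x^{-1}P_0\subseteq L_3$.
So $x^{-1}$ is good on $P_0$ by (b) with $i=1$.

\smallskip

\noindent{\em Step 2: The letters $y^{\pm1}$ are good on $P_\infty$, and the
letters of $[S]\cup\{x\}$ are good on $P_1$.}
Suppose that $y$ is good on $D_n$, as it is for $n=0$. From
$xD_n\setminus\{0\}$ it flows to $x^{-1}yx$, whose outer edges are tree
edges, so $y$ is good on $xD_n$. The words $\pi_a$ are good on
$yD_{n+1}\subseteq P_0$ by Step~1, so $y$ is good on $D_{n+1}$ by (b). Hence
$y$ is good on $P_0$.

Now take $i=2$ and $K=P_0$. By (b), $y$ is good on $P_1$, since the letters
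$[a]$ are good on $yP_1=P_0$. By (a), the letters of $[S]$ are good on $P_1$.
The words $[a][-y^{-1}a]$ are then good on $xP_1\subseteq P_1$, and so $x$ is
good on $P_1$ by (b).

Suppose next that $y^{-1}$ is good on $D_n$. From $xD_n\setminus\{0\}$ it
flows to $x^{-1}y^{-1}x$. The first edge of this path is a tree edge and the
last is an $x$-edge from $P_1$, so $y^{-1}$ is good on $xD_n$. The letters
$[y^{-1}a]$ are good on $y^{-1}D_{n+1}\subseteq L_2$, so $y^{-1}$ is good on
$D_{n+1}$ by (b). Hence $y^{-1}$ is good on $P_0$. All remaining
$y^{\pm1}$-edges from $P_\infty$ are tree edges.

\smallskip

\noindent{\em Step 3: Statement $(*_j)$ holds for all $j$.}
Let $j\ge1$ and assume $(*_{j-1})$. The letters $[a]$, $[y^{-1}a]$, and $x$
are already known to be good on $P_1$. From $P_j\setminus P_1$ they flow to
$ywy^{-1}$, where $w$ is $\pi_a$, $[a]$, and $x$ respectively. Each of these
words $w$ is good on $P_{j-1}$, so by Step~2 the three kinds of letters are
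good on $P_j$. This gives the first half of $(*_j)$. Since
$y^{-1}S\subseteq P_j$, part (a) also shows that the letters of $[y^{-1}S]$
are good on $x^{-1}P_j$.

It follows that the words $[x^{-1}a][-y^{-1}a]$ are good on
$x^{-1}P_j=y^{-1}x^{-1}P_{j-1}$. By (b) with $i=3$ and $K=P_{j-1}$, the
letter $y^{-1}$ is good on $x^{-1}P_{j-1}$. Finally, from $P_j\setminus P_0$
the letter $x^{-1}$ flows to $yx^{-1}y^{-1}$. The three edges of this path
start in $P_j$, $P_{j-1}$, and $x^{-1}P_{j-1}$, and all have been shown to be
good. This proves $(*_j)$.

\smallskip

\noindent{\em Step 4: Every edge is good.}
By Step~3 and its proof, and since the $x^{-1}$-edges from $R_3$ are tree
edges, every letter other than $y$ is good on $L_3=x^{-1}P_\infty$. As
$yL_3=L_3$, part (b) with $K=P_\infty$ shows that $y$ is good on $L_3$ too.

Let $n\ge2$, and suppose that all edges from $x^{-(n-1)}P_\infty$ are good.
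Let $c\in x^{-n}P_\infty\cap R_3'$. The edges $(c,x^{\pm1})$ are tree edges.
For the labels $y^{\pm1}$, $[a]$, and $[x^{-1}a]$, the assigned path begins
with the edge $(c,x)$, and each later edge starts in $x^{-(n-1)}P_\infty$. So
these labels are good on $x^{-n}P_\infty$. Then so is $[y^{-1}a]$, which
flows to $y[a]y^{-1}$. Induction on $n$ completes the proof.
\end{proof}

\subsection{The strategy}

Every nonzero $c\in A$ can be written uniquely as $x^{-r}y^{-s}f$, where
$r,s\in\Z$ and $f\in V[x]$ is divisible by neither $x$ nor $y$. Set
\[
\alpha(c):=\max\{r,0\},\quad \beta(c):=\max\{s,0\},\quad
\gamma(c):=\max\{\deg f-r-s,0\},
\]
and let all three functions vanish at $0$. These are the orders of the poles
of $c$ at $0$, $-1$, and $\infty$. Each is $Q$-invariant, and its value on a
sum is at most the larger of its values on the summands. Let
$h:=\alpha+\beta+\gamma$.

For $c\in R_i$ with coefficient $v$, to {\em copy $\sigma$} means to make the
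move $\sigma(v)$, with a translation by $a$ replaced by the translation by
$p_ia$. The successors of $c$ then lie in $L_i$, and their coefficients are
the successors of $v$. Define $\hat\sigma(c)$ for $c\ne0$ as follows.
\begin{enumerate}
\item If $\alpha\ge2$, use the expansion $x^{-1}y-x^{-1}$.
\item If $\alpha=1$, so that $c\in R_3$, copy $\sigma$.
\item If $\alpha=0$ and $\beta\ge2$, use the expansion $y^{-1}+xy^{-1}$.
\item If $\alpha=0$ and $\beta=1$, so that $c\in R_2$, copy $\sigma$.
\item If $\alpha=\beta=0$ and $\gamma\ge1$, use the expansion $y-x$.
\item If $h=0$, so that $c\in V$, make the move $\sigma(c)$.
\end{enumerate}

\begin{proposition}\label{prop:strategy}
The function $\hat\sigma$ satisfies {\em (S)}.
\end{proposition}

\begin{proof}
Cases (1)--(4) are the regions $R_3'$, $R_3$, $R_2'$, and $R_2$. Cases (5)
and (6) are distinguished by whether $\hn(c)$ contains the letter $x$. Hence
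$\hat\sigma$ is regular.

We next check that no move increases $h$. In case (1) the successors are
$xy^{-1}c$ and $xc$, in case (3) they are $yc$ and $x^{-1}yc$, and in case (5)
they are $y^{-1}c$ and $x^{-1}c$. In these three cases $\alpha$, $\beta$, and
$\gamma$, respectively, decreases by exactly one, while the sum of the other
two increases by at most one. In case (2) neither $\beta$ nor $\gamma$
increases, since both vanish on $x^{-1}V$, and $\alpha$ stays at most $1$. In
case (4) neither $\alpha$ nor $\gamma$ increases, since both vanish on
$y^{-1}V$, and $\beta$ stays at most $1$. In case (6) the play stays in $V$.

Suppose that there is an infinite play. After discarding an initial segment,
we may assume that $h$ is constant. If the play enters case (2), then it
stays there, since otherwise $h$ would decrease. Its coefficients then form
an infinite play of $\sigma$, which is impossible. The same argument excludes
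cases (4) and (6). From case (1) the play reaches case (2), so case (1) does
not occur. Hence $\alpha=0$ throughout, and from case (3) the play would
reach case (4). This leaves only case (5), in which $\gamma$ decreases at
every move, a contradiction.
\end{proof}

Propositions~\ref{prop:flow} and~\ref{prop:strategy} complete the proof of
Theorem~\ref{thm:step}.

\subsection{Baumslag's group and its relatives}

Let $B_d$ be the tensor product of $d\ge0$ copies of $B$, with variables
$x_i$ and $y_i=1+x_i$. By a {\em standard module} we mean a module
$E=M\otimes B_d$, where $M$ is a finitely generated $\Z[1/m]$-module for some
$m\ge1$. We write $Q_E$ for the free abelian group on
$x_1,y_1,\dots,x_d,y_d$ and, if $m>1$, one further generator acting as
multiplication by $m$. Lemma~\ref{lem:base}, Theorem~\ref{thm:step} applied
$d$ times, and Proposition~\ref{prop:as} yield:

\begin{theorem}\label{thm:standard}
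For every standard module $E$, the group $E\rtimes Q_E$ is autostackable.
\end{theorem}

Baumslag~\cite{baumslag72} showed that
$G_\infty\cong B\rtimes\langle x,y\rangle$. This is the case $M=\Z$ and
$m=d=1$.

\begin{corollary}\label{cor:baumslag}
Baumslag's metabelian group $G_\infty$ is autostackable.
\end{corollary}

\section{Embedding theorems}\label{sec:embed}

In this section we show that there are enough standard modules. Let $O_0$ be
either $\mathbb{Q}$ or $\Z/p^e$, where $p$ is prime and $e\geq 1$. For
$d\ge1$ let $O_d$ be obtained from the polynomial ring $O_{d-1}[t_d]$ by
inverting all monic polynomials. In the first case $O_d$ is the field
$\mathbb{Q}(t_1,\dots,t_d)$. In the second, $O_d/pO_d$ is the field
$\mathbb{F}_p(t_1,\dots,t_d)$, and so $O_d$ is an Artinian local ring whose
ideals are the $p^iO_d$. Thus every finitely generated $O_d$-module is a
direct sum of cyclic modules. It therefore has the form $M\otimes O_d$, where
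$M$ is a finitely generated free abelian group in the first case, and a
finite $\Z/p^e$-module in the second.

\begin{lemma}\label{lem:ring}
Every finite subset of $O_d$ lies in a subring $T$ that is a free module of
finite rank over a subring isomorphic to $k\otimes B_d$. Here $k=\Z[1/m]$ for
some $m$ if $O_0=\mathbb{Q}$, and $k=O_0$ otherwise.
\end{lemma}

\begin{proof}
For $d=0$ take $T=k$. For $d\ge1$, write the given elements as fractions
$g_j/f$, where $g_j,f\in O_{d-1}[t_d]$ and $f$ is monic of degree $n\ge1$. By
induction, choose a subring $T'\subseteq O_{d-1}$ of the required kind that
contains the coefficients of $f$ and of the $g_j$. Since $1+f$ is also monic,
we can form
\[
T:=T'[t_d,f^{-1},(1+f)^{-1}]\subseteq O_d.
\]
Repeated division by $f$ shows that $T'[f]$ is a polynomial ring in $f$, and
that $T'[t_d]$ is free over it with basis $1,t_d,\dots,t_d^{n-1}$. Hence $T$
is free of rank $n$ over $T'[f,f^{-1},(1+f)^{-1}]\cong T'\otimes B$. This
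ring in turn is free of finite rank over
$k\otimes B_{d-1}\otimes B=k\otimes B_d$.
\end{proof}

\begin{proposition}\label{prop:module}
Let $R$ be a finitely generated commutative ring. Every finitely generated
$R$-module $W$ embeds in a finite direct sum of $R$-modules $E$, each of
which has the structure of a standard module such that the actions of $R$ and
$Q_E$ commute.
\end{proposition}

\begin{proof}
By primary decomposition, $W$ embeds in a finite direct sum of quotients of
$W$ that each have a single associated prime. So we may assume that $W$ has
just one associated prime $\mathfrak p$. Then $W$ embeds in its localization
$W_{\mathfrak p}$. After replacing $R$ by its quotient by the annihilator of
$W$, the ideal $\mathfrak p$ is nilpotent. Thus $R_{\mathfrak p}$ is an
Artinian local ring, and its residue field $K$ is a finitely generated field.

If $K$ has characteristic $0$, then $R_{\mathfrak p}$ is an algebra over
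$O_0:=\mathbb{Q}$. If $K$ has characteristic $p$, it is an algebra over
$O_0:=\Z/p^e$ for some $e$. Map $t_1,\dots,t_d$ to elements of
$R_{\mathfrak p}$ lifting a transcendence basis of $K$ over its prime field.
Each monic polynomial inverted in the construction of $O_d$ has nonzero image
in $K$, and so maps to a unit. We obtain a homomorphism
$O_d\to R_{\mathfrak p}$. The module $W_{\mathfrak p}$ has a finite
composition series with factors $K$, and $K$ is a finite extension of the
residue field of $O_d$. Hence $W_{\mathfrak p}$ is finitely generated over
$O_d$, and we may identify it with $M\otimes O_d$ as above.

Consider the images of the elements $\mu\otimes1$, for $\mu$ in a finite
generating set of $M$, under a finite set of ring generators of $R$. Write
these images, and also finitely many module generators of $W$, as sums of
elementary tensors. Let $T$ be a subring as in Lemma~\ref{lem:ring}
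containing all elements of $O_d$ that occur.

The map $M\otimes T\to M\otimes O_d$ is injective. This is clear if $M$ is
free abelian. Otherwise $T$ is a free module over the self-injective ring
$\Z/p^e$, and so is a direct summand of $O_d$ as an abelian group. The image
$E$ of this map is a standard module, since $T$ is free of finite rank over
$k\otimes B_d$. The action of $R$ is $O_d$-linear, and so by the choice of
$T$ it preserves $E$ and commutes with $Q_E$. Finally, $E$ contains the
generators of $W$, and hence contains $W$.
\end{proof}

\begin{theorem}\label{thm:metab}
Every finitely generated metabelian group embeds in an autostackable
metabelian group.
\end{theorem}

\begin{proof}
Let $G$ be such a group, with derived subgroup $G'$, and let $C:=G/G'$. By
the Kaloujnine--Krasner theorem, $G$ embeds in the unrestricted wreath
product $(G')^C\rtimes C$. Let $W$ be the $\Z C$-submodule of $(G')^C$
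generated by the first coordinates of the images of finitely many generators
of $G$. Then $G$ embeds in $W\rtimes C$.

Apply Proposition~\ref{prop:module} with $R=\Z C$ to embed $W$ in
$E_1\oplus\cdots\oplus E_n$. The group $C$ acts on each $E_j$ and commutes
with $Q_{E_j}$. Hence $G$ embeds in the metabelian group
\[
H:=(E_1\oplus\cdots\oplus E_n)\rtimes
(Q_{E_1}\times\cdots\times Q_{E_n}\times C),
\]
where $Q_{E_j}$ acts trivially on the summands other than $E_j$. The direct
product of the groups $E_j\rtimes Q_{E_j}$ is normal in $H$, with quotient
$C$. By Theorems~\ref{thm:standard} and~\ref{thm:ext}, $H$ is autostackable.
\end{proof}

\begin{theorem}\label{thm:linear}
Every finitely generated solvable linear group embeds in an autostackable
solvable group that is linear in the same characteristic.
\end{theorem}

\begin{proof}
Let $G$ be a finitely generated solvable group of $n\times n$ matrices over a
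field. By the Lie--Kolchin--Mal'cev theorem (see~\cite{wehrfritz}), $G$ has a
normal subgroup $G_0$ of finite index that is triangularizable over the
algebraic closure. Since $G_0$ is finitely generated, we may take it to
consist of upper triangular matrices over a finitely generated field $K$.

Let $O_0$ be the prime field of $K$, so that $K$ is a finite extension of
some $O_d$. Choose a basis of $K$ over $O_d$ containing $1$. Let $T$ be a
subring as in Lemma~\ref{lem:ring} that contains the structure constants of
this basis, and the coordinates of the entries of a finite inverse-closed
generating set of $G_0$. The $T$-span $R$ of the basis is a subring of $K$
containing the entries of all elements of $G_0$. It is free of finite rank
over $k\otimes B_d$. Hence each $R^j$ is a standard module, with the same
acting group $Q$. This group embeds in the group of units of $R$, since the
$x_i$ and $y_i$, together with $m$ if $m>1$, are multiplicatively independent
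in $k\otimes B_d$.

Let $U$ be the finitely generated group of units of $R$ generated by $Q$ and
the diagonal entries of the elements of $G_0$. Let $\Delta_j$ be the group of
upper triangular $j\times j$ matrices over $R$ with diagonal entries in $U$.
Then $\Delta_1=U$ is autostackable. Deleting the last row and column maps
$\Delta_{j+1}$ onto $\Delta_j$, with kernel isomorphic to $R^j\rtimes U$.
This kernel has the normal subgroup $R^j\rtimes Q$, with finitely generated
abelian quotient. By Theorems~\ref{thm:standard} and~\ref{thm:ext} and
induction on $j$, the group $\Delta_n$ is autostackable.

Since $G_0\le\Delta_n$, the Kaloujnine--Krasner theorem embeds $G$ in the
wreath product $\Delta_n\wr(G/G_0)$. This group is solvable, is linear over
$K$, and is autostackable by Theorem~\ref{thm:ext}.
\end{proof}

\end{document}
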